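\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{genthm}{Generation Theorem}
\newtheorem*{keythm}{Theorem \ref{thm:torsion}}

\newcommand{\oo}{^{\circ}}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[A short proof of the generation theorem]
{A short proof of the generation theorem\\ for groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generation theorem of Burdges and Cherlin says that a large simple
$K^*$-group of finite Morley rank and $p^\perp$ type is generated by the
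connected centralizers of the nontrivial elements of any subgroup
$(\Zz/p)^2$. Their argument ends with an appeal to the theorem of Burdges,
Cherlin and Jaligot on strongly embedded subgroups. We give a short proof which
does not use that theorem. Its main step is a computation with one involution,
valid in any connected group with a strongly embedded subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Groups of finite Morley rank}

Morley rank attaches a dimension to the definable sets of a group, much as
Zariski dimension does in an algebraic group. Cherlin and Zilber conjectured
that every infinite simple group of finite Morley rank is algebraic over an
algebraically closed field. Call a group of finite Morley rank a
\emph{$K$-group} if all its infinite definable simple sections are algebraic,
and a \emph{$K^*$-group} if the proper ones are. A counterexample of least rank
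is a $K^*$-group. If it has involutions then it has \emph{odd type}: its Sylow
$2$-subgroups are finite extensions of nontrivial divisible abelian groups
\cite{ABC08,BBC07}. See \cite{Ch24} for a survey of this case.

\subsection*{Uniqueness cases}

Before a simple group $G$ can be identified from its centralizers, one must know
that these do not all fall into one proper subgroup. If $V\cong(\Zz/p)^2$ acts
definably on $H$, put
\[
 \Gamma_V(H)=\gen{C_H\oo(v):v\in V^\#},\qquad \Gamma_V=\Gamma_V(G).
\]
For a Sylow $p$-subgroup $S$ of $G$, the \emph{$2$-generated core}
$\Gamma_{S,2}$ is the least definable subgroup containing $N(A)$ for every
elementary abelian $A\le S$ of rank two. Using only those $A$ which extend to an
elementary abelian subgroup of $S$ of rank three gives the \emph{weak} core
$\Gamma^0_{S,2}$. We write $m_p$ for the $p$-rank and $\pr_p$ for the Pr\"ufer
$p$-rank. A group has \emph{$p^\perp$ type} if it has no infinite elementary
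abelian $p$-subgroup. Our subject is the main theorem of \cite{BC08}.

\begin{genthm}
Let $G$ be a simple $K^*$-group of finite Morley rank and $p^\perp$ type such
that $m_p(G)\ge3$ and $\pr_2(G)\ge2$. Then $\Gamma_V=G$ for each subgroup
$V\cong(\Zz/p)^2$, and $\Gamma^0_{S,2}=G$ for each Sylow $p$-subgroup $S$.
\end{genthm}

The principal case is that of $p=2$ and odd type, where the condition on $\pr_2$
is redundant. The paper \cite{BC08} also has a variant for $L^*$-groups, with a
weaker conclusion, which we do not treat.

\subsection*{Earlier proofs}

The proof in \cite{BC08} follows the plan of \cite{BBN08} and has four stages.
Generation is first proved for $K$-groups, by a reduction to simple algebraic
groups and an inspection of their types. Next, if $\Gamma_V<G$, then
$M=N(\Gamma_V)$ is shown to be strongly embedded (see also \cite{BBN11}). Third,
a method of Altseimer \cite{Al98} shows that $G$ is minimal connected simple.
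Finally one quotes \cite{BCJ07}, by which a minimal connected simple group of
odd type with a strongly embedded subgroup has Pr\"ufer $2$-rank one.

The last stage is the deepest. In \cite{BCJ07} it occupies some thirty pages and
has two cases. If the involutions of $M\oo$ are central, rank computations
produce two disjoint generic sets. If they are not, one analyzes intersections
of Borel subgroups. Alt{\i}nel, Burdges and Fr\'econ \cite{ABF13} later derived
the second case from their self-normalization theorem for Borel subgroups.
Deloro and Jaligot \cite{DJ16}, in a wider setting, dispose of it by their
maximality theorem. Both routes depend on substantial structure theory, and both
leave the central case to a separate argument.

\subsection*{The present proof}

We avoid this case division by means of the following statement, which has no
inductive hypothesis.

\begin{keythm}
Let $M$ be a strongly embedded subgroup of a connected group of finite Morley
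rank. If an odd prime $q$ divides $|M/M\oo|$, then $M\oo$ contains an element of
order $q$.
\end{keythm}

In a minimal connected simple group, such an element leads quickly to a
contradiction. As far as we know Theorem \ref{thm:torsion} is new. Its closest
ancestor is \cite[\S4]{BCJ07}, where the centralizer of an element of
$M\setminus M\oo$ is also played against the cosets of $M\oo$ that contain
involutions.

The first and third stages become short as well. A Lie algebra argument treats
all simple algebraic groups at once, and the dimension tables of the third stage
give way to the remark that a conjugacy class contained in a Borel subgroup is
central. The second stage is essentially that of \cite{BC08}. We use no result of
\cite{BC08}, \cite{BBN08} or \cite{BCJ07} without proving it.

\subsection*{Variation: $p\ge5$}

The argument of \cite{BC08} requires $V$ to lie in an elementary abelian group
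of rank three, and Theorem 1.2 of that paper asserts that it always does. This
assertion is false \cite{De12}. For $p\ge5$ the group $\PGL_p(\mathbb C)$ has
$p$-rank at least four, yet a cyclic permutation matrix and
$\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, with $\zeta$ of order $p$,
generate a self-centralizing subgroup $(\Zz/p)^2$.

We prove the Generation Theorem as stated, including this missing case. For that
case alone ($p\ge5$ and $V$ maximal elementary abelian) we quote Burdges's
trichotomy theorem, Fact \ref{trichotomy}. It leaves a proper $2$-generated core
open as an alternative, so it becomes applicable only after our main argument is
complete. It plays no part when $p\le3$, when $V$ is not maximal, or in the
assertion about $\Gamma^0_{S,2}$.

\subsection*{Contents}

Section \ref{sec:prelim} lists the background, and Section \ref{sec:K} proves
generation for $K$-groups. Theorem \ref{thm:torsion} is proved in Section
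\ref{sec:SE}. Section \ref{sec:toral} applies it to four-groups contained in a
$2$-torus, and Section \ref{sec:gen} deduces the general statement.

\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{BN94}. We write $d(X)$ for the definable hull of
$X$, $I(X)$ for the set of involutions in $X$, and $R(H)$ for the largest
definable connected solvable normal subgroup of $H$. A \emph{$p$-torus} is a
divisible abelian $p$-group. A \emph{$p$-unipotent} group is a definable
connected nilpotent $p$-group of bounded exponent; so $p^\perp$ type means that
there is no nontrivial $p$-unipotent subgroup. A \emph{Sylow $p$-subgroup} is a
maximal solvable $p$-subgroup, and a \emph{Borel subgroup} is a maximal
definable connected solvable subgroup.

Definable connected subgroups generate a definable connected subgroup. A
connected group centralizes any finite set that it normalizes, and hence any
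$p$-torus that it normalizes.

\subsection{Solvable groups}

\begin{fact}[\cite{BN94,ACCN98}]\label{basic}
Let $H$ be a group of finite Morley rank.
\begin{enumerate}
\item If $N$ is a definable normal subgroup and $xN$ is a $p$-element of $H/N$,
then $d(x)\cap xN$ contains a $p$-element. If $H$ is abelian without
involutions, then it is $2$-divisible.
\item If $H$ is solvable, its Sylow $p$-subgroups are conjugate, and they map
onto Sylow $p$-subgroups in definable quotients.
\item If $H$ is connected and solvable, then $H'$ is definable, connected and
nilpotent. There is a largest $p$-unipotent subgroup $U_p(H)$, and each Sylow
$p$-subgroup is a central product of $U_p(H)$ and a $p$-torus.
\item Let $1\ne U\le H$ be $p$-unipotent. Then $C_U\oo(x)\ne1$ for every
$p$-element $x\in N(U)$, and $N_U\oo(Y)>Y$ for every definable connected $Y<U$.
\end{enumerate}
\end{fact}

By (2) and (3), factoring out a definable solvable normal subgroup preserves
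$p^\perp$ type and carries maximal $p$-tori onto maximal $p$-tori.

\subsection{Tori}

\begin{fact}[\cite{Ch05}]\label{tori}
In a group of finite Morley rank, the maximal divisible abelian torsion
subgroups are conjugate. Hence the maximal $p$-tori are conjugate, and every
$p$-torus centralizes some maximal $2$-torus.
\end{fact}

\begin{fact}[{\cite[\S\S3--4]{BC09}}]\label{torality}
Let $H$ be a group of finite Morley rank.
\begin{enumerate}
\item Suppose that $H$ is connected and that $x$ is a $p$-element with $C(x)$ of
$p^\perp$ type. Then every maximal $p$-torus of $C(x)$ contains $x$. In
particular these tori are maximal in $H$.
\item If $H$ has $p^\perp$ type, its Sylow $p$-subgroups are conjugate, and each
is a finite extension of a maximal $p$-torus. So every finite $p$-subgroup
normalizes a maximal $p$-torus.
\end{enumerate}
\end{fact}

The next lemma is \cite[Theorem 1.1]{BC08}.

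\begin{lemma}\label{prufer}
Let $G$ be a connected group of finite Morley rank and $p^\perp$ type with
$m_p(G)\ge3$. Then $\pr_p(G)\ge2$, and $\pr_p(G)\ge3$ if $p$ is odd.
\end{lemma}

\begin{proof}
A subgroup $E\cong(\Zz/p)^3$ normalizes a maximal $p$-torus $T$, of Pr\"ufer
rank $n$ say. By Fact \ref{torality}, $E_0=C_E(T)$ lies in $\Omega_1(T)$. The
quotient $E/E_0$ embeds in $\operatorname{Aut}T=\GL_n(\Zz_p)$. If $p=2$ and
$n\le1$, both $E_0$ and $E/E_0$ have order at most $2$, which is impossible.

For odd $p$, reduction modulo $p$ is injective on finite subgroups of
$\GL_n(\Zz_p)$ (Minkowski), so $E/E_0$ acts faithfully on $\Omega_1(T)$. If
$n\le2$ this gives $|E/E_0|\le p$, whence $E_0=\Omega_1(T)$. But then $E$
centralizes $\Omega_1(T)$, so $E=E_0$, a contradiction.
\end{proof}

\subsection{Structure of $K$-groups}

\begin{fact}[{\cite{AC99}, \cite[II.4]{ABC08}, \cite[Theorem 8.4]{BN94}}]
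\label{Kgroups}
If $H$ is a connected $K$-group, then $H/R(H)$ is a central product of finitely
many quasisimple algebraic groups over definable algebraically closed fields. In
a structure of finite Morley rank, a definable group of automorphisms of a
simple algebraic group acts by algebraic automorphisms.
\end{fact}

If $H$ has $p^\perp$ type, then none of these fields has characteristic $p$, and
$\pr_p(H/R(H))$ is the sum of the Lie ranks of the factors.

\begin{fact}[\cite{Ja99,ABC08}]\label{mixed}
A simple $K^*$-group with a nontrivial $2$-torus has odd type.
\end{fact}

\section{$p$-Generation in $K$-groups}\label{sec:K}

The goal of this section is the following result, due to Borovik for $p=2$
\cite[Theorem 5.14]{Bo95} and to Burdges and Cherlin in general.

\begin{theorem}\label{thm:K}
Let $V\cong(\Zz/p)^2$ act definably on a connected $K$-group $H$ of $p^\perp$
type. Then $\Gamma_V(H)=H$.
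\end{theorem}

We start from an identity familiar in the theory of coprime action. For
$v\in V^\#$ let $\nu_v=1+v+\dots+v^{p-1}\in\Zz[V]$. If $v_0,\dots,v_p$ generate
the $p+1$ subgroups of order $p$, then
$p=\nu_{v_0}+\dots+\nu_{v_p}-\nu_{v_0}\nu_{v_1}$. So for any $p$-divisible
$V$-module $A$,
\begin{equation}\label{norm}
 A=\sum_{v\in V^\#}\nu_vA,\qquad\text{and}\qquad \nu_vA\le C_A(v).\tag{$*$}
\end{equation}

\begin{lemma}\label{algebraic}
Let $V$ act definably on a group $H$ of finite Morley rank which is a direct
product of simple algebraic groups in characteristics other than $p$. Then
$\Gamma_V(H)=H$.
\end{lemma}

\begin{proof}
We may assume that $V$ permutes the factors transitively. Identify them with one
factor $L$ by means of coset representatives for $N_V(L)$. By Fact
\ref{Kgroups}, this makes $H\rtimes V$ an algebraic group over the field of $L$.

Each $v\in V^\#$ is semisimple, so the Lie algebra of $C_H(v)$ is the space of
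fixed points of $v$ in $\operatorname{Lie}H$ \cite[9.1]{Bor91}. Zariski
connected linear groups are connected in our sense, since they are built by
extensions from quasisimple groups and the additive and multiplicative groups of
the field. Hence $C_H\oo(v)$ is the Zariski identity component of $C_H(v)$, and
$\Gamma_V(H)$ is closed. By \eqref{norm}, its Lie algebra is all of
$\operatorname{Lie}H$.
\end{proof}

\begin{lemma}\label{lifting}
Let $V$ act definably on a group $H$ of finite Morley rank, and let $A$ be a
definable $V$-invariant abelian normal subgroup of $p^\perp$ type. Then
$C_H\oo(v)$ maps onto $C_{H/A}\oo(v)$ for each $v\in V^\#$.
\end{lemma}

\begin{proof}
Let $P$ be the preimage of $C_{H/A}(v)$. In $H\rtimes V$, each $P$-conjugate of
$v$ has the form $va$ with $a\in A$. It has order $p$, so $\nu_va=0$. On the
other hand $\nu_vA$ contains $pC_A(v)$, which has the same rank as $C_A(v)$.
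Therefore
\[
 \rk P-\rk C_P(v)\le\rk(\ker\nu_v)\le\rk A-\rk C_A(v).
\]
Thus the image of $C_P(v)$ has finite index in $P/A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
We use induction on the rank. If $R(H)\ne1$, let $A$ be the last nontrivial term
of its derived series. Then $A$ is connected of $p^\perp$ type, hence
$p$-divisible, and each $\nu_vA$ is connected. So $A\le\Gamma_V(H)$ by
\eqref{norm}. By induction and Lemma \ref{lifting}, $\Gamma_V(H)$ also covers
$H/A$.

If $R(H)=1$, then $Z(H)$ is finite and Lemma \ref{algebraic} applies to
$H/Z(H)$. By Lemma \ref{lifting}, $\Gamma_V(H)$ has finite index in $H$, so it
equals $H$.
\end{proof}

\begin{corollary}\label{commuting}
Let $G$ be an infinite simple $K^*$-group of $p^\perp$ type, and let
$V\cong(\Zz/p)^2$ be a subgroup. Then $\Gamma_V$ contains every proper definable
connected subgroup normalized by $V$. In particular $\Gamma_E\le\Gamma_V$ for
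every subgroup $E\cong(\Zz/q)^2$ commuting with $V$, where $q$ is any prime.\qed
\end{corollary}

\section{Strongly embedded subgroups}\label{sec:SE}

In this section $G$ is any connected group of finite Morley rank, and $M$ is a
\emph{strongly embedded} subgroup. This means that $M$ is proper and definable
and has involutions, while $M\cap M^g$ has none for $g\notin M$. Thus an element
which conjugates an involution of $M$ into $M$ lies in $M$.

\begin{theorem}\label{thm:torsion}
If an odd prime $q$ divides $|M/M\oo|$, then $M\oo$ contains an element of order
$q$.
\end{theorem}

We need a lemma which is classical for finite groups; compare
\cite[Theorem 10.19]{BN94}. The degree argument for its third part comes from
\cite[\S5]{BBC07}.

\begin{lemma}\label{cosets}
Let $i\in I(M)$.
\begin{enumerate}
\item All involutions of $M$ are conjugate in $M$.
\item Each coset $C(i)g$ with $g\notin M$ contains exactly one involution.
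\item $C(i)\le M\oo$.
\item If $w\notin M$ is an involution, each coset $C(i)m$ with $m\in M$ contains
an element inverted by $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\notin M$ be an involution. Both $i$ and $k$ invert the abelian group
$d(ik)$. An involution of $d(ik)$ would commute with both, forcing first itself
and then $k$ into $M$. So there is none, and $ik=r^2$ for some $r\in d(ik)$. Now
$ir$ is an involution conjugating $i$ to $k$. As $i$ is arbitrary, (1) follows.
Taking $k=i^g$ gives an involution in $C(i)g$.

Suppose that $w,w'\in C(i)g$ are involutions. Then $y=w'w$ is centralized by $i$
and inverted by $w$, so $iw$ inverts $y$. But $d(iw)$ preserves the set
$\{y,y^{-1}\}$, and $iw$ is a square in $d(iw)$, so $iw$ also centralizes $y$.
Hence $y^2=1$. Since $y\in M$ commutes with $w\notin M$, we get $y=1$. This
proves (2).

By (2), multiplication is a definable bijection from
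$C(i)\times(I(G)\setminus M)$ to $G\setminus M$. The latter set has Morley
degree one, so $C(i)$ is connected. This proves (3). For (4), take an involution
$w'\in C(i)mw$. Then $w'w$ lies in $C(i)m$ and is inverted by $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Put $B=M\oo$, and choose a $q$-element $x\in M\setminus B$. By Fact
\ref{torality}(1), $C\oo(x)$ contains a nontrivial $q$-unipotent subgroup or a
nontrivial $q$-torus. So we are done if $C(x)\le M$.

Otherwise take $g\in C(x)\setminus M$. By Lemma \ref{cosets} we can write
$g=bw$, with $b\in B$ and $w$ an involution outside $M$. Then $x^w=x^b\in xB$.
The same lemma provides $y\in xB$ with $y^w=y^{-1}$. For $z=y^{-1}x$ we now have
\[
 z\in B,\qquad z^w=yx^w\in x^2B.
\]
As $q$ is odd, $x^2B$ is a nontrivial $q$-element of $M/B$. By Fact
\ref{basic}(1), $d(z^w)$ contains an element of order $q$. So does its conjugate
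$d(z)$, which lies in $B$.
\end{proof}

\section{Toral four-groups}\label{sec:toral}

All other cases of the Generation Theorem will be derived from this one.

\begin{theorem}\label{thm:toral}
Let $G$ be a simple $K^*$-group of odd type, and let $E$ be a four-group
contained in a $2$-torus of $G$. Then $\Gamma_E=G$.
\end{theorem}

Suppose not. For the rest of the section, fix a maximal $2$-torus $T\ge E$ and
put
\[
 B=\Gamma_E,\qquad M=N(B).
\]
Then $T\le B<G$, so $M<G$ by simplicity, and $M\oo=B$ by Corollary
\ref{commuting}.

\subsection{Strong embedding}

\begin{lemma}\label{embedding}\leavevmode
\begin{enumerate}
\item Any proper definable subgroup of $G$ containing a maximal $2$-torus of $B$
lies in $M$.
\item $M$ is strongly embedded in $G$.
\item Every $2$-element of $M$ lies in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Corollary \ref{commuting}, $\Gamma_{E'}=B$ for all four-groups $E'\le T$.
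So $N(T)\le M$. If $T\le L<G$ with $L$ definable, then $L\oo\le B$ by the same
corollary, and the Frattini argument gives $L=L\oo N_L(T)\le M$. The other
maximal $2$-tori of $B$ are conjugate to $T$ in $B$.

(2) Let $i\in I(M)$. We claim that $B$ contains a maximal $2$-torus of $C(i)$.
Conjugating in $M$, we may assume that $i$ normalizes $T$. If $C_T(i)$ is
finite, then the divisible group $\{tt^i:t\in T\}$ is trivial. So $i$ inverts
$T$ and centralizes $E$, and $C\oo(i)\le B$ by Corollary \ref{commuting}.
Otherwise $i$ centralizes a nontrivial subtorus $T_0\le T$. A maximal $2$-torus
of $C(i)$ containing $T_0$ then lies in $C\oo(T_0)\le B$. This proves the claim.

This torus is maximal in $G$ by Fact \ref{torality}(1), so $C(i)\le M$ by (1).
If also $i\in M^g$, then likewise $C(i)\le M^g$, so $M^g\le M$ by (1). Hence
$B^g=B$ and $g\in M$.

(3) A $2$-element $s\ne1$ of $M$ lies in a $2$-torus of $G$. This torus
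centralizes the involution of $\gen s$, so it lies in $M\oo$.
\end{proof}

\subsection{Solvability}

The idea of using a subgroup without involutions which is transitive on $I(M)$
is taken from \cite{Al98} and \cite[\S5]{BC08}.

\begin{lemma}\label{solvable}
$B$ is solvable.
\end{lemma}

\begin{proof}
Put $R=R(B)$, and suppose first that $R$ contains an involution. By Lemma
\ref{cosets}(1) it contains $\Omega_1(T)$. Let $S\ge T$ be a Sylow $2$-subgroup
of $B$. Then $S\cap R$ is a Sylow $2$-subgroup of $R$, so it is a subtorus of
$T$ by Fact \ref{basic}(3). As it contains $\Omega_1(T)$, it equals $T$. Thus
$\pr_2(B/R)=0$, and $B=R$ by Fact \ref{Kgroups}.

Now suppose that $R$ has no involutions. Write $\bar B=B/R=L_1\cdots L_k$ as in
Fact \ref{Kgroups}. The torus $T$ embeds in $\bar B$, so $k\ge1$. Involutions of
$\bar B$ lift to involutions of $B$, so $M$ is transitive on $I(\bar B)$.

Take an involution $w\notin M$ and let $D=M\cap M^w$. This is a $K$-group
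without involutions, so $D\oo$ is solvable. Since $D$ contains every element of
$M$ inverted by $w$, it is transitive on $I(M)$ by Lemma \ref{cosets}. So all
$D\oo$-orbits on $I(M)$ have rank $\rk I(M)$. Each $B$-class of involutions has
degree one, and is therefore a single $D\oo$-orbit.

The image of $D\oo$ in $\bar B$ lies in a product $P$ of Borel subgroups of the
$L_j$. Choose an involution in $P$. Its whole $\bar B$-class lies in $P$, and so
generates a solvable normal subgroup, which must be central. Hence all
involutions of $\bar B$ are central.

If $L_j$ has Lie rank $l$, a maximal torus of $L_j$ contains $(\Zz/2)^l$. The
center of a quasisimple algebraic group is cyclic, except in type $D_l$ with
$l\ge4$ even, where it may be a four-group. So $l=1$ and $L_j\cong\SL_2$ for
every $j$. It follows that $k=\pr_2(\bar B)\ge2$. But $M$ permutes the factors,
which together contain at most $k$ involutions, while the image of $T$ contains
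$2^k-1>k$. This contradicts transitivity.
\end{proof}

\begin{lemma}\label{minimal}\leavevmode
\begin{enumerate}
\item The Sylow $2$-subgroups of $G$ are its maximal $2$-tori.
\item Every proper definable connected subgroup of $G$ is solvable, and $B$ is a
Borel subgroup.
\item $M/B$ is nontrivial of odd order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A Sylow $2$-subgroup containing $T$ lies in $N(T)\le M$, hence in $B$ by
Lemma \ref{embedding}(3). By Fact \ref{basic}(3) it equals $T$.

(2) If $L<G$ is definable, connected and nonsolvable, then $L/R(L)$ has a
nonabelian subgroup of order $8$. By Fact \ref{basic}(2), its preimage has a
nonabelian Sylow $2$-subgroup, contrary to (1). The maximality of $B$ follows
from Lemma \ref{embedding}(1).

(3) The order is odd by Lemma \ref{embedding}(3). Suppose that $M=B$. Then two
distinct involutions $i,j\in T$ are conjugate in $B$, so the involution $ij$
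lies in $B'$. The $2$-elements of the connected nilpotent group $B'$ form a
$2$-torus, which is central in $B$. But $i$ and $j$ are both conjugate in $B$ to
$ij$, so $i=j$, a contradiction.
\end{proof}

\subsection{The contradiction}

The following uniqueness lemma is well known; the proof is that of
\cite[\S3.1]{BCJ07}.

\begin{lemma}\label{unique}
A nontrivial $q$-unipotent subgroup of $G$ lies in only one Borel subgroup.
\end{lemma}

\begin{proof}
Otherwise choose Borel subgroups $B_1\ne B_2$ with
$Y=U_q((B_1\cap B_2)\oo)\ne1$ of maximal rank. Let $B_3$ be a Borel subgroup
containing $N\oo(Y)$, and let $j\in\{1,2\}$. If $Y=U_q(B_j)$, then
$B_j\le N\oo(Y)$, so $B_j=B_3$. If $Y<U_q(B_j)$, then $B_j\cap B_3$ contains a
$q$-unipotent group larger than $Y$ by Fact \ref{basic}(4), so again $B_j=B_3$.
Thus $B_1=B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toral}]
Let $q$ be a prime dividing $|M/B|$; it is odd. Fix an involution $w\notin M$.
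By Lemma \ref{cosets}, $w$ inverts some $y\in M$ of order $q$ modulo $B$. It
then inverts $d(y)$, and so inverts a $q$-element $x\in M\setminus B$. The group
$C\oo(x)$ is solvable. We show first that
\begin{equation}\label{eq:a}
 U_q(C\oo(x))\ne1.
\end{equation}
Otherwise $x$ lies in a $q$-torus by Fact \ref{torality}(1), and so centralizes
a maximal $2$-torus of $G$. By Lemma \ref{minimal}(1), the normal subgroup
$C(x)$ of $N(\gen x)$ then contains a Sylow $2$-subgroup of $N(\gen x)$, and
hence every involution of $N(\gen x)$. This is absurd, since $w$ inverts $x$.

Next we show that
\begin{equation}\label{eq:b}
 U_q(B)=1.
\end{equation}
Otherwise $x$ centralizes a nontrivial $q$-unipotent subgroup $Y\le B$, by Fact
\ref{basic}(4). Lemma \ref{unique} gives $C\oo(x)\le B$. As $w$ normalizes
$C\oo(x)$, we get $Y\le B^w$. So $B^w=B$, although $w\notin M$.

Let $Q$ be a Sylow $q$-subgroup of the solvable group $B\gen x$ containing $x$.
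Then $Q\cap B$ is a Sylow $q$-subgroup of $B$. It is a $q$-torus by
\eqref{eq:b}, and it is nontrivial by Theorem \ref{thm:torsion}. So $x$
centralizes an element $t\ne1$ of the finite $q$-group $\Omega_1(Q\cap B)$. By
Fact \ref{tori}, $t$ centralizes a maximal $2$-torus of $B$, and therefore
$C\oo(t)\le B$ by Lemma \ref{embedding}(1). But $t$ normalizes $U_q(C\oo(x))$.
By \eqref{eq:a} and Fact \ref{basic}(4), $C\oo(t)$ contains a nontrivial
$q$-unipotent subgroup. This contradicts \eqref{eq:b}.
\end{proof}

\section{Generation in $K^*$-groups}\label{sec:gen}

It remains to pass from toral four-groups to arbitrary $V$. Throughout this
section, until Corollary \ref{cor:odd}, $G$ is a simple $K^*$-group of $p^\perp$
type with $\pr_2(G)\ge2$, and $V\cong(\Zz/p)^2$ is a subgroup of $G$. By Fact
\ref{mixed}, $G$ has odd type.

\begin{lemma}\label{reduction}
We have $\Gamma_V=G$ in each of the following cases:
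\begin{enumerate}
\item $V$ lies in a $p$-torus;
\item $V$ centralizes a nontrivial $p$-torus;
\item $V$ lies in a subgroup $E\cong(\Zz/p)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary \ref{commuting}, it is enough in each case to find a subgroup
commuting with $V$ for which the conclusion is already known.

(1) By Fact \ref{tori}, $V$ centralizes a maximal $2$-torus. Apply Theorem
\ref{thm:toral} to a four-group in that torus.

(2) Let $T_0$ be the torus. By (1) we may assume that there is
$v\in V\setminus T_0$. Take $t\in T_0$ of order $p$. A maximal $p$-torus of
$C(v)$ containing $T_0$ also contains $v$. So (1) applies to $\gen{v,t}$.

(3) The group $E$ normalizes a maximal $p$-torus $T$, which is nontrivial by
Fact \ref{torality}(1). By \eqref{norm}, $\nu_eT\ne1$ for some $e\in E^\#$. Apply
\eqref{norm} again, to a complement of $\gen e$ in $E$ acting on $\nu_eT$. This
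gives $e'\in E\setminus\gen e$ with $\nu_{e'}\nu_eT\ne1$. So (2) applies to
$\gen{e,e'}$.
\end{proof}

The assertion about the core follows in the usual way \cite{BC08,Bu09}.

\begin{theorem}\label{thm:core}
If $m_p(G)\ge3$, then $\Gamma^0_{S,2}=G$ for every Sylow $p$-subgroup $S$.
\end{theorem}

\begin{proof}
By conjugacy, $S$ contains some $E\cong(\Zz/p)^3$. For $v\in E^\#$, apply
Theorem \ref{thm:K} to a complement of $\gen v$ in $E$ acting on $C\oo(v)$. It
shows that $C\oo(v)$ is generated by subgroups of the groups $C(\gen{v,e})$ with
$e\in E\setminus\gen v$. So $C\oo(v)\le\Gamma^0_{S,2}$. By Lemma
\ref{reduction}(3), these groups $C\oo(v)$ generate $G$.
\end{proof}

\begin{lemma}\label{exception}
If $\Gamma_V<G$, then $\pr_p(G)\le p-1$ and $\pr_p(G)\le\pr_2(G)$.
\end{lemma}

\begin{proof}
Write $V=\gen{u,v}$. By Fact \ref{torality}, $V$ normalizes a maximal $p$-torus
$T$ of $C(u)$, which contains $u$ and is maximal in $G$. By Lemma
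\ref{reduction}(2), $C_T(v)$ is finite. So $v\notin T$, and $\nu_v$ annihilates
$T$. On the $\mathbb F_p$-space $\Omega_1(T)$ we therefore have
$(v-1)^{p-1}=\nu_v=0$. By Lemma \ref{reduction}(3), the kernel of $v-1$ on this
space is $\gen u$. So its dimension is at most $p-1$.

The connected $K$-group $H=\Gamma_V$ contains $T\le C\oo(u)$, and it contains
$v$ because $v$ lies in a $p$-torus. We claim that $T\cap R(H)$ is finite. If
not, let $R_1$ be the last term of the derived series of $R(H)$ for which
$T\cap R_1$ is infinite. The abelian group $R_1/R_1'$ has finitely many elements
of each order $p^n$, so $H$ centralizes them. Hence $[T\cap R_1,v]$ lies in the
finite group $T\cap R_1'$, and $C_T(v)$ is infinite, a contradiction. Now Fact
\ref{Kgroups} gives
\[
 \pr_p(G)=\pr_p(H/R(H))=\pr_2(H/R(H))\le\pr_2(G).\qedhere
\]
\end{proof}

\subsection*{Conclusion}

The next fact serves only for the case missing from \cite{BC08}, described in
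the introduction.

\begin{fact}[{Generic Trichotomy Theorem, \cite{Bu09}}]\label{trichotomy}
A simple $K^*$-group of odd type and Pr\"ufer $2$-rank at least three is
algebraic, unless its $2$-generated core with respect to a Sylow $2$-subgroup is
proper.
\end{fact}

\begin{proof}[Proof of the Generation Theorem]
Theorem \ref{thm:core} gives $\Gamma^0_{S,2}=G$. Suppose that $\Gamma_V<G$. Then
$V$ is a maximal elementary abelian subgroup by Lemma \ref{reduction}(3), and
$\pr_p(G)\le p-1$ by Lemma \ref{exception}. For $p=2$ and $p=3$ this contradicts
Lemma \ref{prufer}.

For $p\ge5$, Lemmas \ref{prufer} and \ref{exception} give $\pr_2(G)\ge3$. By
Theorem \ref{thm:core}, applied to the prime $2$, the $2$-generated core of $G$
is not proper. So $G$ is algebraic by Fact \ref{trichotomy}, and Lemma
\ref{algebraic} gives $\Gamma_V=G$ after all.
\end{proof}

For $p=2$ the argument proves slightly more than was stated.

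\begin{corollary}\label{cor:odd}
Let $G$ be a simple $K^*$-group of odd type. If $m_2(G)\ge3$, or more generally
if $\pr_2(G)\ge2$, then $\Gamma_V=G$ for every four-subgroup $V$. If
$m_2(G)\ge3$, then $\Gamma^0_{S,2}=G$ for every Sylow $2$-subgroup $S$.
\end{corollary}

\begin{proof}
By Lemma \ref{prufer} we have $\pr_2(G)\ge2$ in either case. Apply Lemma
\ref{exception} and Theorem \ref{thm:core} with $p=2$.
\end{proof}

\end{document}
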